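\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newcommand{\IC}{\mathbb{C}}\newcommand{\IR}{\mathbb{R}}
\newcommand{\IT}{\mathbb{T}}\newcommand{\IL}{\mathbb{L}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}\newcommand{\gh}{\mathfrak{h}}
\newcommand{\gz}{\mathfrak{z}}\newcommand{\gs}{\mathfrak{s}}
\newcommand{\gm}{\mathfrak{m}}\newcommand{\ga}{\mathfrak{a}}
\newcommand{\bH}{\mathbf{H}}\newcommand{\bx}{\mathbf{x}}\newcommand{\by}{\mathbf{y}}
\newcommand{\La}{\Lambda}\newcommand{\Ga}{\Gamma}\newcommand{\Si}{\Sigma}
\newcommand{\ov}{\overline}
\newcommand{\Rss}{\cR_\theta^{ss}}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\slope}{slope}\DeclareMathOperator{\re}{Re}
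\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\SO}{SO}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\begin{document}

\title[Polystability of filtered Stokes representations]{Polystability of filtered Stokes representations and weighted Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Boalch--Yamakawa characterisation of polystable and stable Stokes representations is extended to all real Betti weights and all local systems of reductive structure groups, by means of a weighted version of the differential Galois group. Their hypothesis on the kernel of the action is shown to hold on every curve except the affine line. On the affine line the stability criterion fails without it, and a corrected criterion is proved.
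\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The points of a wild character variety are the closed orbits in a space of Stokes representations. Boalch and Yamakawa \cite{BY} showed how to recognise these orbits, and the stable ones among them, from the differential Galois group. Their theorem has three restrictions: the Betti weights are zero, the structure group is twisted by only finitely many outer automorphisms, and (for stability) the kernel of the action is assumed to be central. This article removes all three.

We begin with the known statements. Let $G$ be a connected complex reductive group with centre $Z$. Let $\Si^\circ$ be the complement of $m\ge1$ points in a compact Riemann surface of genus $g$. Richardson \cite{Ri} proved that a representation $\pi_1(\Si^\circ)\to G$ is polystable exactly when the Zariski closure of its image is linearly reductive, i.e.\ has reductive identity component. It is stable exactly when the image lies in no proper parabolic subgroup.

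In the wild setting \cite{gbs,twcv} one fixes a local system $\cG\to\Si^\circ$ of groups with fibre $G$, and an irregular class at each puncture. The Stokes representations form an affine variety $\cR$, acted on by a reductive group $\bH$. Let $\Ga\subset\Aut(G)$ be the monodromy group of $\cG$. One calls $\cG$ \emph{Out-finite} if $\Ga$ has finite image in $\Out(G)$.

\begin{thm}[{\cite[Thm.~4]{BY}}]\label{thm:BY}
Suppose $\cG$ is Out-finite. A point of $\cR$ is polystable if and only if the image in $\Aut(G)$ of its differential Galois group is linearly reductive, if and only if its Stokes local system is semisimple.

Suppose also that the kernel of the action of $\bH$ is $Z^\Ga$. Then the point is stable if and only if the Galois group preserves no proper parabolic subgroup, if and only if the Stokes local system is irreducible.
\end{thm}

The untwisted case of the second part is in \cite[\S9]{gbs}. For the tame case with interior twists see also Shu \cite{Shu}.

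Nonabelian Hodge theory on open curves \cite{Si,BB} requires more general Betti objects, carrying a filtration with real weights at each puncture. For them the differential Galois group no longer detects polystability, in either direction (Example \ref{eg:weights}). We will make the following replacements:
\begin{align*}
\text{Stokes representation}\ &\rightsquigarrow\ \text{filtered Stokes representation}\\
\text{closed orbit}\ &\rightsquigarrow\ \text{orbit closed in the semistable locus}\\
\text{Zariski closure}\ &\rightsquigarrow\ \text{smallest balanced subgroup.}
\end{align*}

\subsection{Summary of main results}

From now on $\cG$, the irregular classes and the weights are arbitrary. Write $\g=\Lie G=\gz\oplus\g'$, with $\gz$ the centre and $\g'$ the derived algebra.

A \emph{Betti weight} $\theta=(\theta_1,\dots,\theta_m,\zeta)$ consists of real cocharacters $\theta_i\in\g'$ and a real character $\zeta$ of $G$, which records the central part of the weights. A \emph{filtered Stokes representation} $\bx$ is a Stokes representation together with, at each puncture, a filtration of type $\theta_i$ fixed by the Ramis torus and by the formal monodromy (\S\ref{ss:reps}). These form a variety $\cR_\theta$, projective over $\cR$. The weight determines an open subset $\Rss$ of semistable points, which is all of $\cR$ when $\theta=0$.

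A semistable point is \emph{polystable} if its orbit is closed in $\Rss$. It is \emph{stable} if, in addition, the kernel of the action on $\Rss$ has finite index in its stabiliser.

The differential Galois group acts on $\g'$. Call a closed subgroup $B\subset\Aut(\g')$ \emph{balanced} if it contains the image of this action, and $\Lie B$ contains splittings $\xi_1,\dots,\xi_m$ of the filtrations such that $\sum_i d\chi(\xi_i)=0$ for every character $\chi$ of $B$. We will show that a semistable point $\bx$ has a smallest balanced subgroup (Theorem \ref{thm:density}). This is the \emph{weighted Galois group} $\Gal(\bx)$.

The intrinsic object underlying $\bx$ is a filtered Stokes local system. It is \emph{simple} if it satisfies the strict slope inequalities of Ramanathan type \cite{Ra}, and \emph{semisimple} if it has a simple Levi reduction (\S\ref{ss:intrinsic}). For $\theta=0$, simple means irreducible.

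\begin{thm}\label{thm:poly}
Let $\IL$ be a filtered Stokes $\cG$-local system, with filtered Stokes representation $\bx\in\cR_\theta$. These conditions are equivalent:

$\bullet\,1)$ $\bx$ is polystable,

$\bullet\,2)$ $\bx$ is semistable and $\Gal(\bx)$ is linearly reductive,

$\bullet\,3)$ $\IL$ is semisimple.
\end{thm}

\begin{thm}\label{thm:stable}
Suppose $\Si^\circ\not\cong\IC$. Then the kernel of the action of $\bH$ on each connected component of $\Rss$ is $Z^\Ga$, and these conditions are equivalent:

$\bullet\,4)$ $\bx$ is stable,

$\bullet\,5)$ $\bx$ is semistable and $\Gal(\bx)$ preserves no proper parabolic subgroup of $G$,

$\bullet\,6)$ $\IL$ is simple.
\end{thm}

If $\theta=0$ and $\cG$ is Out-finite, then $\Gal(\bx)$ is the quotient of the group in Theorem \ref{thm:BY} by a finite subgroup, so these are the criteria of that theorem. In \cite[\S4.1]{BY} the kernel hypothesis is secured by adding tame punctures.

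We also determine when the conditions of Theorem \ref{thm:stable} can be met. Call $\theta$ \emph{admissible} if $\zeta$ vanishes on $\gz^\Ga$ and the type of each filtration is preserved by the formal monodromy. Otherwise $\Rss$ is empty.

\begin{thm}\label{thm:exist}
Suppose $\Si^\circ\not\cong\IC$ and $\theta$ is admissible. If $\Si^\circ\cong\IC^*$ and some simple ideal of $\g$ is centralised by both Ramis tori, then there are no stable points. In every other case stable points exist and are dense in $\Rss$.
\end{thm}

The affine line has to be excluded from Theorem \ref{thm:stable}: for instance a direct sum of two Airy equations can be a stable point (Example \ref{eg:airy}). So suppose $\Si^\circ=\IC$. Let $Q$ be the irregular type at infinity, so that $\bH$ is the centraliser of $Q$ in $G$. For a torus $S\subset\bH$ put
\[
\delta(S)=\sum_\alpha\bigl(\slope\alpha(Q)-1\bigr).
\]
The sum is over the roots $\alpha$ of $G$, for a maximal torus of $\bH$ containing $S$, such that $\alpha|_S\ne1$ and $\alpha(Q)\ne0$.

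\begin{thm}\label{thm:line}
Suppose $\Si^\circ=\IC$. Let $\bx$ be polystable and let $S$ be a maximal torus of its stabiliser.

\textup{(a)} There is a Levi subgroup $L_0\subset G$, depending only on $Q$ and $\theta$, to which every semistable point reduces. The point $\bx$ is stable if and only if its reduction to $L_0$ is simple.

\textup{(b)} The point $\bx$ is stable for the action on its connected component of $\Rss$ if and only if $\delta(S)=0$.

\textup{(c)} If $G=\GL_n(\IC)$ then $\bx$ is stable if and only if $\delta(S)=0$. This is false for $G=\SO_{10}(\IC)$, even with $\theta=0$.
\end{thm}

The failure in (c) occurs because $\cR$ can have components with different kernels. We do not have a formula for $L_0$ in terms of $Q$ for general $G$.

\subsection{Layout of the article}

Section \ref{s:rich} constructs the weighted Galois group in an abstract setting, and Section \ref{s:git} relates it to closed orbits. Neither section involves curves. Section \ref{s:wcv} applies the results to Stokes representations and computes the tangent spaces of $\Rss$, which gives the kernel and Theorem \ref{thm:exist}. Section \ref{s:sls} passes to local systems, completing Theorems \ref{thm:poly} and \ref{thm:stable}, and then treats the affine line.

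\subsection{Relation to other work}

Moduli spaces of filtered local systems were constructed by Yamakawa \cite{Ya} and Huang--Sun \cite{HS1}, and in the wild case by Huang--Sun \cite{HS2}. For constant $\cG$ and rational weights, \cite{HS2} identifies the slope conditions with semistability and stability in a GIT problem. That comparison is not claimed as new here, and neither is the idea of perturbing real weights to rational ones (see \cite{HS1}). Our additions are the Galois-theoretic criteria in the presence of weights, the extension to all $\cG$, and the results on the kernel, on existence and on the affine line.

Lemma \ref{lem:kempf} adapts the use of Kempf's filtration by Ramanan--Ramanathan \cite{RR} and Totaro \cite{To}. The definition of $\Gal(\bx)$ is suggested by the Tannakian theory of slope filtrations \cite{An} and the splitting of filtered fibre functors \cite{Sa}, although the construction below is direct.

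\section{Weighted version of Richardson's results}\label{s:rich}

Let $\kappa$ be the Killing form of $\g$. Put $\ov G=\Aut(\g')$, a linear algebraic group with identity component $G/Z$. Representations of algebraic groups are algebraic and finite dimensional. A \emph{Levi subgroup} of $G$ is the centraliser of a torus. Adjoint actions are written $g\xi$.

\subsection{Filtrations}

We identify cocharacters with their derivatives. A \emph{real cocharacter} is an element $\xi\in X_*(T)\otimes\IR\subset\g$, for some maximal torus $T$. It filters each representation $V$ by the sums $V^{\ge a}$ of its eigenspaces with eigenvalue at least $a$. A \emph{filtration} $F=[\xi]$ of $G$ is the class of all real cocharacters defining the same filtrations as $\xi$. These are its \emph{splittings}. It is \emph{integral} if they are cocharacters, and \emph{central} if $\xi\in\gz$. For $0\neq v\in V$ put $F(v)=\max\{a: v\in V^{\ge a}\}$.

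The filtrations of a Levi subgroup $L$ are identified with the filtrations of $G$ that have a splitting in $\Lie L$. We use these standard facts (cf.\ \cite[\S2.2]{MFK}, \cite[IV.2]{Sa}).

\begin{enumerate}
\item[(F1)] The stabiliser $P(F)$ is the parabolic subgroup with Lie algebra $\g^{\ge0}$. The splittings form the affine space $\xi+\g^{>0}$, which is a single orbit of the unipotent radical. Each maximal torus of $P(F)$ contains exactly one splitting in its Lie algebra. In particular any torus fixing $F$ centralises some splitting.
\item[(F2)] Cocharacters $\lambda,\mu$ satisfy $[\lambda]=[\mu]$ if and only if $\lambda(t)\mu(t)^{-1}$ has a limit in $G$ as $t\to0$.
\item[(F3)] Two parabolics share a maximal torus, so two filtrations $F,E$ have commuting splittings $\xi,\eta$. The number
\[(F,E)=\kappa(\xi,\eta)=\textstyle\sum_{a,b}ab\,\dim\gr_F^a\gr_E^b\g\]
depends only on $F$ and $E$.
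\item[(F4)] Let $P$ be a parabolic subgroup of a Levi subgroup $L$. The sum of the coroots of the roots in its unipotent radical defines an integral filtration $E_P$ of $L$, with stabiliser $P$ in $L$. It is fixed by every automorphism preserving $L$ and $P$.
\end{enumerate}

Projecting the splittings of $E$ to $\g'$ gives a filtration $E'$ with $P(E')=P(E)$. Filtrations split in $\g'$ are the same as filtrations of $G/Z$, and $\ov G$ acts on them. A positive multiple of any cocharacter of $G/Z$ is a cocharacter of $G$ lying in $\g'$.

\subsection{Weighted actions}

A \emph{weighted action} consists of an abstract group $\La$ acting on $G$ by algebraic automorphisms, filtrations $F_1,\dots,F_m$ split in $\g'$, and an element $\zeta\in X^*(G)\otimes\IR$, viewed as a linear form on $\g$. ``Invariant'' will mean $\La$-invariant. The \emph{degree} of a filtration $E=[\eta]$ is
\[
\deg E=\zeta(\eta)+\sum_i(F_i,E).
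\]

\begin{defn}\label{def:simple}
The weighted action is \emph{semistable} if $\deg E\le0$ for all invariant integral filtrations $E$.

A \emph{reduction} is an invariant Levi subgroup $L$ whose Lie algebra contains a splitting of each $F_i$. It is \emph{simple} if $\deg E\le0$ for all invariant integral filtrations $E$ of $L$, with equality only when $E$ is central in $L$.

The weighted action is \emph{semisimple} if it has a simple reduction, and \emph{simple} if $G$ is a simple reduction.
\end{defn}

Suppose the action is semistable or semisimple. Testing on $\pm z$ shows that $\zeta(z)=0$ for every invariant central cocharacter $z$. Hence
\begin{equation}\label{eq:centre}
\deg E=\deg E'\quad\text{for every invariant integral filtration }E.
\end{equation}
This is the reason no finiteness assumption on the action of $\La$ on $Z$ will be needed.

If $W$ is a vector space with $m$ real filtrations $F_i$, put $\deg W=\sum_i\sum_a a\dim\gr^a_{F_i}W$. This applies to any subquotient of a representation $V$ of $\ov G$. The degree is additive in exact sequences and under tensor products of lines, and $\deg W=\deg\det W$. Also $\deg V=0$, as $\g'$ is semisimple, and $\deg\IC v=\sum_iF_i(v)$.

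\begin{lem}\label{lem:line}
For each integral filtration $E$ there is a line $\ell_E$ in a representation of $\ov G$, with the same stabiliser as $E'$, such that $\deg\ell_E=\deg E'$.
\end{lem}

\begin{proof}
Filter $\g'$ by $E$, with jumps in $[-n,n]$. Let $\ell_E$ be the tensor product of the lines $\det (\g')^{\ge a}\subset\bigwedge\g'$ over the integers $-n<a\le n$. This line determines the filtration of $\g'$, which determines $E'$. Its degree is $\sum_b(b+n)\deg\gr_E^b\g'=\sum_i(F_i,E)$.
\end{proof}

\begin{lem}\label{lem:kempf}
Let $L$ be a reduction (for example $G$) such that $\deg E\le0$ for all invariant integral filtrations $E$ of $L$. Then every invariant subspace of every representation of $\ov G$ has degree at most zero. In particular the weighted action is semistable.
\end{lem}

\begin{proof}
Taking determinants, it suffices to consider an invariant line $\IC v$. Put $\ov L=L/Z$. If $0$ is not in the closure of $\ov Lv$ then $F_i(v)\le0$ for all $i$, since $F_i$ is split in $\ov L$.

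Otherwise apply Kempf's theorem \cite[Thm.~3.4]{Ke}, with the norm given by $\kappa$. It says that the function $[\lambda](v)/\|\lambda\|$ on nonzero cocharacters of $\ov L$ has a positive maximum, and that the indivisible maximisers all define the same filtration $E$. As $\La$ preserves $\ov L$, $\kappa$ and $\IC v$, it fixes $E$. Thus $\deg E\le0$.

Choose a maximal torus of $\ov L$ containing splittings $\lambda$ of $E$ and $\xi$ of $F_i$, and identify its real characters and cocharacters by $\kappa$. Let $p$ be the point nearest to $0$ in the convex hull of the weights of $v$. On this torus Kempf's function is maximal exactly on the rational ray through $p$. So $p=c\lambda$, where $c=E(v)/(E,E)>0$ does not depend on $i$. Now $F_i(v)$ is the minimum of $\kappa(\xi,\cdot)$ on the convex hull, whence
\[F_i(v)\le\kappa(\xi,p)=c\,(F_i,E).\]
Summing over $i$ gives $\deg\IC v\le c\deg E\le0$. The last assertion follows from Lemma \ref{lem:line}, since the argument for \eqref{eq:centre} applies here too.
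\end{proof}

\begin{lem}\label{lem:strict}
Let $V,W$ be $\La$-modules with $m$ filtrations, each of degree zero and with no submodule of positive degree. Any $\La$-map $f:V\to W$ preserving the filtrations is strict: $f(V)\cap W^{\ge a}=f(V^{\ge a})$ for each filtration and each $a$.
\end{lem}

\begin{proof}
The quotient filtrations on $f(V)$ have degree $-\deg\ker f\ge0$. They are contained in the filtrations induced from $W$, which have degree at most zero. So the two coincide.
\end{proof}

\subsection{The smallest balanced subgroup}

As in the introduction, a closed subgroup $B\subset\ov G$ is \emph{balanced} if it contains the image of $\La$, and $\Lie B$ contains splittings $\xi_i$ of the $F_i$ with $\sum_id\chi(\xi_i)=0$ for all characters $\chi$ of $B$. Every line preserved by a balanced subgroup has degree zero.

\begin{thm}\label{thm:density}
Suppose the weighted action is semistable. Then the balanced subgroups are exactly the stabilisers of the invariant lines of degree zero in representations of $\ov G$. There is a smallest balanced subgroup $A$.
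\end{thm}

\begin{proof}
By Chevalley's theorem a balanced subgroup is the stabiliser of a line, and this line is invariant of degree zero. Conversely let $\ell=\IC v\subset V$ be an invariant line of degree zero, with stabiliser $B$.

First we find the splittings. The infinitesimal action
\[f:\g'\to\Hom(\ell,V/\ell)\]
is a filtered $\La$-map with kernel $\Lie B$. By Lemma \ref{lem:kempf} and $\deg\ell=0$, its source and target satisfy the hypotheses of Lemma \ref{lem:strict}. Let $\xi$ be any splitting of $F_i$ and let $a=F_i(v)$. Then $\xi v-av\in V^{>a}$, so $f(\xi)\in\Hom(\ell,V/\ell)^{>0}$. By strictness $f(\xi)=f(\nu)$ for some $\nu\in\g^{>0}$. Thus $\xi_i=\xi-\nu$ lies in $\Lie B$, and it splits $F_i$ by (F1).

Next let $\chi$ be a character of $B$, and let $\chi_\ell$ be the character of $B$ on $\ell$. The line bundle $\cO(1)$ on the orbit $\ov G/B\subset\mathbb P(V)$ is ample. So for large $n$ the equivariant line bundle with fibre $(\chi\chi_\ell^n)^{-1}$ at $\ell$ has a section not vanishing at $\ell$. This section lies in a finite dimensional $\ov G$-module $W$ of sections. Evaluation at $\ell$ gives a line in $W^*$ on which $B$ acts by $\chi\chi_\ell^n$. By Lemma \ref{lem:kempf},
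\[\textstyle\sum_id\chi(\xi_i)=\sum_id\chi(\xi_i)+n\deg\ell\le0.\]
The same holds for $\chi^{-1}$, so $B$ is balanced.

Finally the stabiliser of $\ell\otimes\ell'$ is the intersection of the stabilisers of $\ell$ and $\ell'$. So the balanced subgroups, which include $\ov G$, are closed under finite intersections. By the descending chain condition there is a smallest one.
\end{proof}

Together with Lemma \ref{lem:line} this shows, for a semistable action and integral $E$, that
\begin{equation}\label{eq:key}
A\text{ fixes }E'\iff E'\text{ is invariant and }\deg E'=0.
\end{equation}

\begin{prop}\label{prop:red}
\textup{(1)} A semisimple weighted action is semistable, and $A$ is linearly reductive.

\textup{(2)} A weighted action is simple if and only if it is semistable and $A$ preserves no proper parabolic subgroup of $G$.
\end{prop}

\begin{proof}
(1) Let $L$ be a simple reduction, with splittings $\xi_i\in\Lie L$. Lemma \ref{lem:kempf} gives semistability. The normaliser $N$ of $\ov L=L/Z$ in $\ov G$ has identity component $\ov L$. If $\chi$ is a character of $N$, then $d\chi=\kappa(z,\cdot)$ for a rational element $z$ of the centre of $\Lie\ov L$, fixed by $N$. Then $\pm\sum_id\chi(\xi_i)=\deg[\pm z]\le0$. So $N$ is balanced, and $A\subset N$.

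The unipotent radical $U$ of $A$ therefore lies in $\ov L$. Suppose $U\ne1$. By Borel--Tits \cite{BT} there is a proper parabolic $P/Z\subset\ov L$ preserved by every automorphism of $\ov L$ that preserves $U$. So $A$ fixes $E_P$. By \eqref{eq:key}, $E_P$ is invariant of degree zero. It is not central in $L$, a contradiction.

(2) Assume the action is semistable. If $A$ preserves a proper parabolic $P$, then $E_P$ is noncentral, invariant and of degree zero, by \eqref{eq:key}. Conversely if an integral $E$ has these three properties, then $A$ preserves $P(E)\ne G$ by \eqref{eq:centre} and \eqref{eq:key}.
\end{proof}

\section{Invariant theory set-up}\label{s:git}

We now add filtrations to the spaces of \cite[\S3]{BY}. Fix a maximal torus $T\subset G$ and subtori $\IT_1,\dots,\IT_m$. Put $H_i=C_G(\IT_i)$ and $\bH=\prod H_i$. Fix any $\phi_1,\dots,\phi_n\in\Aut(G)$, generating a group $\Ga$, and let $G(\phi_j)$ be the coset $G\times\{\phi_j\}$ in $G\rtimes\Aut(G)$.

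Fix also a weight $\theta=(\theta_1,\dots,\theta_m,\zeta)$, with $\theta_i\in(X_*(T)\otimes\IR)\cap\g'$ and $\zeta\in X^*(G)\otimes\IR$. Weights are usually taken in all of $X_*(T)\otimes\IR$, and an inner product then turns the sum of their central parts into $\zeta$. We use $\zeta$ directly because $\Ga$ need not preserve any inner product on $X_*(Z)\otimes\IR$.

Let $\cO_i=H_i[\theta_i]$, a flag variety of $H_i$, and put
\[X=G^{m-1}\times\prod_{j=1}^nG(\phi_j)\times\prod_{i=1}^m\cO_i.\]
Write its points as $\bx=(C_i,M_j,\Phi_i)$, with $C_1=1$. An element $(k_i)\in\bH$ sends $\bx$ to $(k_iC_ik_1^{-1},\,k_1M_jk_1^{-1},\,k_i\Phi_i)$.

Each $\bx$ determines a weighted action. The group $\La(\bx)$ is generated by the $M_j$ and the tori $C_i^{-1}\IT_iC_i$, and acts on $G$ by conjugation. The filtrations are $F_i=C_i^{-1}\Phi_i$. When this action is semistable, write $A(\bx)$ for its smallest balanced subgroup.

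Let $G_\bx\subset G$ be the subgroup commuting with $\La(\bx)$ and fixing each $F_i$. The map $k\mapsto(C_ikC_i^{-1})$ identifies $G_\bx$ with the stabiliser of $\bx$ in $\bH$. Note that $G_\bx\cap Z=Z^\Ga$.

\subsection{Semistability}

If $\lambda=(\lambda_i)$ is a cocharacter of $\bH$ such that $\lim_{t\to0}\lambda(t)\bx$ exists, put
\[w(\bx,\lambda)=\zeta(\lambda_1)+\sum_i(\Phi_i,[\lambda_i]).\]
Let $X^{ss}$ be the set of $\bx$ with $w(\bx,\lambda)\le0$ for all such $\lambda$. A point of $X^{ss}$ is polystable if its orbit is closed in $X^{ss}$.

For rational $\theta$ these are the usual notions. Indeed a multiple of $\kappa(\theta_i,\cdot)$ is an extremal weight of an irreducible $H_i$-module, and this embeds $\cO_i$ in a projective space. Twist the product of the tautological line bundles by the same multiple of $\zeta|_{H_1}$. Up to that multiple, $w(\bx,\lambda)$ is the weight of $\lambda$ on the fibre at the limit point. Thus $X^{ss}$ is the GIT semistable locus, by the Hilbert--Mumford criterion for varieties projective over an affine base \cite{GHH}. In this case the following facts are standard \cite{MFK,Ke}.

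\begin{enumerate}
\item[(G1)] $X^{ss}$ is open. For $\bx\in X^{ss}$, a limit $\lim\lambda(t)\bx$ lies in $X^{ss}$ if and only if $w(\bx,\lambda)=0$.
\item[(G2)] Every $\bx\in X^{ss}$ has a polystable limit $\lim\lambda(t)\bx$.
\item[(G3)] Polystable points have linearly reductive stabilisers.
\end{enumerate}

Three lemmas extend these facts to real weights.

\begin{lem}\label{lem:limit}
The limit $\lim\lambda(t)\bx$ exists if and only if $E=[\lambda_1]$ is invariant and $[\lambda_i]=C_iE$ for all $i$. In that case $w(\bx,\lambda)=\deg E$. Every invariant integral filtration arises in this way. Hence $\bx\in X^{ss}$ if and only if its weighted action is semistable.
\end{lem}

\begin{proof}
The $\cO_i$ are complete. By (F2), the other coordinates have limits exactly when $[\lambda_i]=C_iE$ and $M_jE=E$. Also $\IT_i$ fixes $[\lambda_i]$, so in that case $E$ is invariant. Conversely if $E$ is invariant and integral, then $\IT_i$ fixes $C_iE$. By (F1), $C_iE$ is then split by a cocharacter $\lambda_i$ of $H_i$.
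\end{proof}

\begin{lem}\label{lem:cone}
There is a finite set $\Omega\subset X_*(T)$ with the following property. For any $\bx$ and any invariant filtration $E$, not necessarily integral, there are numbers $c_l>0$ and invariant filtrations $E_l$, each conjugate to some $[\varpi]$ with $\varpi\in\Omega$, such that $\deg E=\sum c_l\deg E_l$. The $c_l,E_l$ do not depend on the $F_i$ or on $\zeta$. If $E$ is noncentral then so is some $E_l$.
\end{lem}

\begin{proof}
Each filtration is conjugate to $[\tau]$ for a unique dominant $\tau\in X_*(T)\otimes\IR$, its type. The group $\Aut(G)$ acts on types through $\Out(G)$, by automorphisms of $X_*(T)$. So the $\Ga$-fixed types form a rational polyhedral cone. Let $\Omega$ be a finite set of lattice points generating this cone.

Write the type of $E$ as $\tau=\sum c_l\varpi_l$ with $c_l>0$ and $\varpi_l\in\Omega$. A simple root vanishing on $\tau$ vanishes on each $\varpi_l$. So there is a unique filtration $E_l$ of type $\varpi_l$ with $P(E_l)\supset P(E)$, and by uniqueness it is invariant. In each maximal torus of $P(E)$ the splittings satisfy $\eta=\sum c_l\eta_l$. The assertions now follow from (F3).
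\end{proof}

\begin{lem}\label{lem:real}
\textup{(G1)--(G3)} hold for every real weight $\theta$.
\end{lem}

\begin{proof}
Consider the following finitely many rational linear forms in $\theta$: the $\alpha(\theta_i)$ for roots $\alpha$, and the sums $\zeta(\varpi)+\sum_i\kappa(\theta_i,w_i\varpi)$ for $\varpi\in\Omega$ and $w_i$ in the Weyl group. There is a rational weight $\theta^*$ at which each form has the same sign ($+$, $0$ or $-$) as at $\theta$.

Then $P([\theta_i])=P([\theta_i^*])$, so both weights give the same variety $X$. The two degrees of each $E_l$ in Lemma \ref{lem:cone} are the values of one of these forms at $\theta$ and $\theta^*$. So the semistable loci agree, and at a semistable point the same invariant filtrations have degree zero. Now use Lemma \ref{lem:limit} and (G1)--(G3) for $\theta^*$.
\end{proof}

\subsection{Closed orbits}

A cocharacter $\lambda$ of $G_\bx$ commutes with a splitting of each $F_i$, so $\deg[-\lambda]=-\deg[\lambda]$. Thus for $\bx\in X^{ss}$,
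\begin{equation}\label{eq:stab}
[\lambda]\text{ is invariant of degree zero, for every cocharacter $\lambda$ of }G_\bx.
\end{equation}

\begin{thm}\label{thm:general}
For $\bx\in X$ these conditions are equivalent:

\textup{(i)} $\bx$ is polystable,

\textup{(ii)} $\bx$ is semistable and $A(\bx)$ is linearly reductive,

\textup{(iii)} the weighted action of $\bx$ is semisimple.

\noindent If they hold and $S$ is a maximal torus of $G_\bx$, then $C_G(S)$ is a simple reduction. Moreover the weighted action is simple if and only if $\bx$ is polystable and $G_\bx/Z^\Ga$ is finite.
\end{thm}

\begin{proof}
(iii)$\Rightarrow$(ii) is Proposition \ref{prop:red}(1).

(ii)$\Rightarrow$(i). By (G2) there is a polystable limit $\by=\lim\lambda(t)\bx$. By (G1), $E=[\lambda_1]$ has degree zero, so $A(\bx)$ fixes $E'$ by \eqref{eq:centre} and \eqref{eq:key}. Being linearly reductive, $A(\bx)$ has a fixed point in the affine space of splittings of $E'$. Add the central part of $\lambda_1$ to this point. The result is a splitting $\eta$ of $E$ which is fixed by $\La(\bx)$ and commutes with $\Lie A(\bx)$.

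Since $\Lie A(\bx)$ contains splittings of the $F_i$, $\eta$ is a cocharacter of $G_\bx$. So the cocharacter $\mu=(C_i\eta)$ of $\bH$ fixes $\bx$. As $[\lambda_i]=[\mu_i]$, (F2) shows that $\lambda(t)\mu(t)^{-1}$ has a limit $k$, which lies in $\bH$. Then $\by=k\bx$, and so $\bx$ is polystable.

(i)$\Rightarrow$(iii). The group $L=C_G(S)$ is invariant, and it is a reduction by (F1). Let $E$ be an invariant integral filtration of $L$. Then $\deg E\le0$; suppose equality holds. The torus $C_i^{-1}\IT_iC_i$ lies in $L$ and fixes $E$, so it centralises a splitting $\eta_i\in\Lie L$ of $E$. Then $\lambda=(C_i\eta_i)$ is a cocharacter of $\bH$ commuting with the image of $S$.

The limit $\by=\lim\lambda(t)\bx$ exists and is semistable, by Lemma \ref{lem:limit} and (G1). So $\by\in\bH\bx$, and its stabiliser has rank $\dim S$. This stabiliser contains the images of both $S$ and $\lambda$. Hence $\eta_1$ is a cocharacter of $S$, and $E$ is central in $L$.

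For the last assertion, suppose the action is simple. Then $\bx$ is polystable, and every cocharacter of $G_\bx$ is central by \eqref{eq:stab}. By (G3) these cocharacters generate $G_\bx^0$, so $G_\bx^0\subset Z^\Ga$. Conversely if $\bx$ is polystable and $G_\bx/Z^\Ga$ is finite, then $C_G(S)=G$ is a simple reduction.
\end{proof}

\section{Application to wild character varieties}\label{s:wcv}

\subsection{Galois groups from filtered Stokes representations}\label{ss:reps}

We use the explicit presentation of $\cR$ from \cite{twcv}. At the $i$th puncture choose a coordinate $z$ and a basepoint $b_i$ in the direction $\arg z=0$. Trivialise $\cG$ along paths from $b_1$ to the $b_i$.

The irregular class is represented by a finite sum $Q_i=\sum Q_{i,k}z^{-k}$ over rational $k>0$, with $Q_{i,k}\in\Lie T$. We regard $Q_i$ as a function on the universal cover, where $\arg z\in\IR$. The Ramis torus $\IT_i$ is the smallest torus whose Lie algebra contains the $Q_{i,k}$. Put $H_i=C_G(\IT_i)$. If $\phi$ is the local monodromy of $\cG$, the possible formal monodromies form the $H_i$-coset
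\[H_i(\partial)=\{h\in G(\phi): h\,Q_i(e^{2\pi\sqrt{-1}}z)=Q_i(z)\}.\]

Let $\g=\bigoplus\g_q$ be the eigenspace decomposition for $Q_i$, so that $\g_0=\gh_i=\Lie H_i$. The \emph{slope} of $q\neq0$ is the largest $k$ such that $z^{-k}$ occurs in it, and $\slope0=0$. For $d\in\IR$ let $\gs_{i,d}$ be the sum of those $\g_q$, $q\ne0$, for which the leading term of $q$ is real and negative along $\arg z=d$. This is the Lie algebra of the Stokes group. It is normalised by $H_i$, and is zero outside a discrete set of singular directions. We have
\begin{equation}\label{eq:span}
\gs_{i,d+2\pi}=h^{-1}\gs_{i,d}\ \text{ for }h\in H_i(\partial),\qquad\g=\gh_i\oplus\sum_{d\in\IR}\gs_{i,d}.
\end{equation}

A Stokes representation $\rho\in\cR$ consists of elements $A_j,B_j$ ($1\le j\le g$) of the cosets of $G$ prescribed by $\cG$, elements $C_i\in G$ with $C_1=1$, formal monodromies $h_i\in H_i(\partial)$, and Stokes factors $S_{i,d}\in\exp\gs_{i,d}$ for $0\le d<2\pi$. They satisfy
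\begin{equation}\label{eq:rel}
\mu:=\prod_j[A_j,B_j]\ \prod_iC_i^{-1}h_i\Bigl(\prod_dS_{i,d}\Bigr)C_i=1,
\end{equation}
where $d$ increases from right to left. Define
\[\cR_\theta=\{(\rho,\Phi_1,\dots,\Phi_m)\in\cR\times\textstyle\prod\cO_i:\ h_i\Phi_i=\Phi_i\text{ for all }i\}.\]
In this notation $\theta$ is admissible if $\zeta(\gz^\Ga)=0$ and $H_i(\partial)$ preserves $\cO_i$ for each $i$.

Take as the $M$'s the elements $A_j$, $B_j$, $C_i^{-1}h_iC_i$ and $C_i^{-1}S_{i,d}C_i$. This embeds $\cR_\theta$ as a closed $\bH$-invariant subvariety of a space $X$ as in \S\ref{s:git}. Put $\Rss=\cR_\theta\cap X^{ss}$. The group $\La(\bx)$ is generated by the monodromy, formal monodromy, Stokes factors and Ramis tori, which are Ramis's generators of the differential Galois group.

\begin{defn}
The weighted Galois group of $\bx\in\Rss$ is $\Gal(\bx)=A(\bx)$.
\end{defn}

Changing the paths moves each $F_i$ by an element of $\La(\bx)$, so it does not change the balanced subgroups. If $\theta=0$ then $\Gal(\bx)$ is the Zariski closure of the image of $\La(\bx)$ in $\ov G$. Since $\cR_\theta$ is closed in $X$, Theorem \ref{thm:general} gives:

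\begin{cor}\label{cor:poly}
A point $\bx\in\cR_\theta$ is polystable if and only if it is semistable and $\Gal(\bx)$ is linearly reductive, if and only if its weighted action is semisimple.
\end{cor}

\subsection{Tangent spaces}

For $\theta=0$ the smoothness of $\cR$ is part of \cite[Thm.~1]{twcv}, proved there by quasi-Hamiltonian methods. We use instead the following maximum principle. It concerns one puncture, so the index $i$ is omitted.

\begin{lem}\label{lem:max}
Let $h\in H(\partial)$ and $S_d\in\exp\gs_d$ for $d\in\IR$. Let $\eta:\IR\to\g$ be a step function such that, for all $d$ and $\vartheta$,
\[\eta(d+)=S_d\,\eta(d-),\qquad\kappa(\eta(d\pm),\gs_d)=0,\qquad\eta(\vartheta+2\pi)=h^{-1}\eta(\vartheta).\]
Then all the values $\eta(\vartheta\pm)$ are equal, and they lie in $\gh$.
\end{lem}

\begin{proof}
It is enough to show that the values lie in $\gh$, for then each jump lies in $\gs_d\cap\gh=0$. Suppose they do not. Let $k>0$ be the largest slope of a $q$ such that some value has a nonzero component in $\g_q$.

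For $a\in\IC$ let $\gm_a$ be the sum of the $\g_q$ with $\slope(q-az^{-k})<k$, and write $\eta=\sum\eta_a$ accordingly. Put $a(\vartheta)=ae^{-\sqrt{-1}k\vartheta}$. Say that $a$ is \emph{present} at $\vartheta$ if at least one of $\eta_a(\vartheta\pm)$ is nonzero. We have two rules.

(A) \emph{If $a(\vartheta)\in\IR_{>0}$ then $a$ is not present at $\vartheta$.} Indeed $\gm_{-a}\subset\gs_\vartheta$, and $\kappa$ pairs $\gm_{-a}$ perfectly with $\gm_a$ and trivially with the other $\gm_b$.

(B) \emph{If exactly one of $\eta_a(\vartheta\pm)$ is nonzero, then some $b$ with $b(\vartheta)-a(\vartheta)\in\IR_{>0}$ is present at $\vartheta$.} Indeed $S_\vartheta^{\pm1}$ maps $\g_q$ into a sum of spaces $\g_{q+q'}$, where $q'$ is zero or has negative leading term along $\vartheta$. So $\gm_b$ contributes to $\gm_a$ only if $b(\vartheta)-a(\vartheta)\in\IR_{\ge0}$.

The set of numbers $a(\vartheta)$ with $a$ present at $\vartheta$ is $2\pi$-periodic in $\vartheta$. So $\re a(\vartheta)$ attains a maximum over all such pairs $(a,\vartheta)$. At any maximising pair, (B) shows that $a$ is present on a neighbourhood of $\vartheta$. The function $\re a(\cdot)$ therefore has a local maximum there, and (A) forces $a=0$. Hence
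\[\re a(\vartheta)<0\quad\text{whenever $a\ne0$ is present at }\vartheta.\]

Now choose $a\ne0$ of least modulus which is present somewhere. Let $[d,d']$ be a component of the set where it is present. Then $d<d'$, and $a(\vartheta)$ makes less than half a turn on this interval. At $d$, rule (B) gives a present $b$ such that $b(d)$ has the same imaginary part as $a(d)$, and $\re a(d)<\re b(d)\le0$. So $|b|<|a|$, whence $b=0$ and $a(d)$ is real and negative. The same holds for $a(d')$, which is impossible.
\end{proof}

\begin{prop}\label{prop:tangent}
$\Rss$ is smooth. For $\bx\in\Rss$ the tangent space satisfies
\begin{equation}\label{eq:tangent}
T_\bx=(2g-2+m)\,\g+\sum_i\Bigl(\gh_i+\sum_{0\le d<2\pi}\gs_{i,d}\Bigr)
\end{equation}
in the Grothendieck group of $G_\bx$-modules, where $k\in G_\bx$ acts on the $i$th term through $C_ikC_i^{-1}$.
\end{prop}

\begin{proof}
The pairs $(h_i,\Phi_i)$ with $h_i\Phi_i=\Phi_i$ form a homogeneous bundle over $\cO_i$ whose fibre is a coset of $H_i\cap P(\Phi_i)$. This is a smooth variety, and its tangent space has class $\gh_i$. So $\cR_\theta$ is the fibre over $1$ of the map $\mu$ of \eqref{eq:rel}, defined on a smooth variety whose tangent space has class $\g$ plus the right side of \eqref{eq:tangent}. It remains to prove that $d\mu$ is onto at $\bx$.

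We may let $C_1$ vary as well. This does not change the image of $d\mu$, since $\mu$ is then equivariant for overall conjugation and $\mu(\bx)=1$. Varying $h_1$ shows that the image contains $\gz$. So let $\eta\in\g'$ be $\kappa$-orthogonal to the image. We must show that $\eta=0$.

Write $\mu=\mu_1\cdots\mu_{g+m}$, with one factor for each handle or puncture. The right trivialised derivative is $\sum_r(\mu_1\cdots\mu_{r-1})(d\mu_r\,\mu_r^{-1})$. Each factor can be conjugated separately, so the image of $d\mu_r\,\mu_r^{-1}$ contains $(1-\mu_r)\g$. By induction on $r$, $\eta$ is orthogonal to the image of each $d\mu_r\,\mu_r^{-1}$ and is fixed by each $\mu_r$.

For a factor $ABA^{-1}B^{-1}$ this image is $A(1-B)\g+AB(1-A^{-1})\g$. So $A^{-1}\eta$ is fixed by $B$, and then by $A$. Thus $A$ and $B$ fix $\eta$.

For the factor at the $i$th puncture, put $S_{i,d+2\pi}=h_i^{-1}S_{i,d}h_i$. Define a step function by $\eta_i(0-)=C_i\eta$ and $\eta_i(d+)=S_{i,d}\eta_i(d-)$. Since the factor fixes $\eta$, we have $\eta_i(\vartheta+2\pi)=h_i^{-1}\eta_i(\vartheta)$. Varying $S_{i,d}$ shows that $\eta_i(d\pm)$ is orthogonal to $\gs_{i,d}$. By Lemma \ref{lem:max}, $C_i\eta$ lies in $\gh_i$ and is fixed by $h_i$ and all the $S_{i,d}$. Varying $h_i$ shows that $C_i\eta$ is orthogonal to $\gh_i^{\ge0}$, for the filtration $\Phi_i$. Hence $C_i\eta\in\gh_i^{>0}$.

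If $\eta\ne0$ then $\IC\eta$ is therefore an invariant line of positive degree. This contradicts Lemma \ref{lem:kempf}.
\end{proof}

\subsection{Stable points}

The condition $\Si^\circ\not\cong\IC$ says exactly that $2g-2+m\ge0$, so that no term of \eqref{eq:tangent} is negative. Since $\bH$ is connected, it acts on each component of $\Rss$.

\begin{cor}\label{cor:kernel}
Suppose $\Si^\circ\not\cong\IC$. The kernel of the action on any component of $\Rss$ is $Z^\Ga$. A point is stable if and only if its weighted action is simple, if and only if it satisfies condition $5)$ of Theorem \ref{thm:stable}.
\end{cor}

\begin{proof}
The kernel $K$ contains $Z^\Ga$. It is normal in $\bH$, hence linearly reductive. Choose $\bx$ in the component and view $K$ inside $G_\bx$. It acts trivially on $T_\bx$, so by \eqref{eq:tangent} it acts trivially on $\gh_1$ and on $\gs_{1,d}$ for $0\le d<2\pi$. It commutes with $h_1$, so by \eqref{eq:span} it acts trivially on $\g$. Thus $K\subset G_\bx\cap Z=Z^\Ga$. The rest follows from Theorem \ref{thm:general} and Proposition \ref{prop:red}(2).
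\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
We use Steinberg's theorem that an automorphism of a connected linear algebraic group preserves a Borel subgroup \cite[Thm.~7.2]{St}.

\emph{The exceptional case.} Here $g=0$, $m=2$, and the sum $\ga$ of the simple ideals of $\g$ contained in $\gh_1\cap\gh_2$ is nonzero. The tori and Stokes groups act trivially on $\ga$. The elements $h_1,h_2$ induce inverse permutations of the simple ideals, and $h_i$ preserves $\gh_i$, so both preserve $\ga$. By \eqref{eq:rel}, $h_1$ and $C_2^{-1}h_2C_2$ act on $\ga$ as mutually inverse automorphisms. So the projections $F_1^\ga,F_2^\ga$ of $F_1,F_2$ to $\ga$ are invariant.

If they are not both zero, let $E$ be one of larger norm. Then $\deg E=(F_1^\ga,E)+(F_2^\ga,E)\ge0$ by the Cauchy--Schwarz inequality, and Lemma \ref{lem:cone} shows that the action is not simple. If both are zero, a Borel subalgebra of $\ga$ preserved by $h_1$ gives an invariant proper parabolic $P$ with $\deg E_P=0$. Again the action is not simple.

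\emph{Density in the other cases.} By Lemma \ref{lem:limit} and (G1), a semistable point which is not stable has a semistable limit $\by$ under some cocharacter $\lambda$ with $\lambda_1$ noncentral. Consider the points of $\Rss$ whose $\lambda$-limit lies in the same component of the fixed locus as $\by$. By Bia\l ynicki-Birula's theorem \cite{Bi} they form a locally closed set of codimension $\dim T_\by^{<0}$, where the superscript denotes the negative weights of $\lambda$. This set is preserved by the parabolic subgroup of $\bH$ defined by $\lambda$. So the union of its $\bH$-translates has codimension at least
\[\dim T_\by^{<0}-\sum_i\dim\gh_i^{<0}=(2g-2+m)\dim\g^{<0}+\sum_i\sum_{0\le d<2\pi}\dim\gs_{i,d}^{<0}.\]

Suppose this number is zero. Then $\Si^\circ\cong\IC^*$, and by \eqref{eq:span} the negative weight spaces of $\lambda_i$ in $\g$ lie in $\gh_i$. So do the positive ones, as $H_i$ is a Levi subgroup. Together they generate the sum of the simple ideals on which $\lambda_i$ is nontrivial. This sum is nonzero, and is the same for $i=1,2$ since the $\lambda_i$ are conjugate. That is the exceptional case.

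So the codimension is positive. There are countably many conjugacy classes of $\lambda$. Hence the points that are not stable lie in countably many subvarieties of positive codimension, and the stable points are dense.

\emph{Existence.} First we show that $\cR\ne\varnothing$. Consider the $i$th puncture factor of \eqref{eq:rel}, with $C_i\in G$ and $h_i\in H_i(\partial)$ unconstrained. As in the proof of Proposition \ref{prop:tangent}, any $\eta\in\g'$ orthogonal to the image of its derivative has $C_i\eta\in\gh_i\cap\gh_i^\perp\cap\g'=0$. So this factor is a submersion. Its image $U_i$ is a dense open subset of a coset of $G$, preserved by $Z$ and by conjugation. If $m\ge2$ then $U_1U_2$ is a whole coset, so \eqref{eq:rel} has a solution.

If $m=1$ then $g\ge1$. For the trivial irregular class and $\theta=0$ all $A_j,B_j$ are allowed. By density we may choose them so that they fix no nonzero element of $\g'$. At that point $\prod[A_j,B_j]$ is a submersion modulo $Z$, again by the proof of Proposition \ref{prop:tangent}. So its image meets $U_1^{-1}$, and \eqref{eq:rel} has a solution.

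Density for $\theta=0$ now gives $\rho\in\cR$ with no invariant proper parabolic. Each $h_i$ preserves $\cO_i$ and some Borel subgroup of $H_i$. So it fixes the unique point $\Phi_i\in\cO_i$ fixed by that Borel subgroup. All invariant filtrations for $(\rho,\Phi_i)$ are central, and have degree zero by admissibility. So this point is stable.
\end{proof}

\section{Stability and polystability of filtered Stokes local systems}\label{s:sls}

\subsection{Simple and semisimple local systems}\label{ss:intrinsic}

A Stokes $\cG$-local system $\IL$ lives on the auxiliary surface $\widetilde\Si$ of \cite{twcv}. Over a halo around each puncture, $\Aut(\IL)$ contains the local system $\IT$ of Ramis tori. By a \emph{flat filtration} over an open set we mean a locally constant family of filtrations of the fibres of $\Aut(\IL)$, fixed by $\IT$ wherever $\IT$ is defined.

A \emph{filtered Stokes local system} is a Stokes local system with a flat filtration $\Phi_i$ over each halo. It has weight $\theta$ if framings at the $b_i$ put $\Phi_i$ in $\cO_i$. Such framings then give a point $\bx\in\cR_\theta$. A flat filtration $E$ over all of $\widetilde\Si$ has degree $\zeta(E_{b_1})+\sum_i(\Phi_i,E)$, where $\zeta$ is evaluated on any splitting.

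\begin{defn}
A \emph{Levi reduction} of $\IL$ is a sublocal system $\mathcal E\subset\Aut(\IL)$ of Levi subgroups, which contains $\IT$ and in which each $\Phi_i$ has a splitting. It is \emph{simple} if every integral flat filtration of $\mathcal E$ over $\widetilde\Si$ has degree at most zero, with equality only for those central in $\mathcal E$. We call $\IL$ \emph{semisimple} if it has a simple Levi reduction, and \emph{simple} if $\Aut(\IL)$ is one.
\end{defn}

For $\theta=0$ these are the semisimple and irreducible local systems of \cite[\S5]{BY}, by (F4).

\begin{proof}[Proof of Theorems \ref{thm:poly} and \ref{thm:stable}]
The group $\La(\bx)$ is generated by the monodromy of $\IL$ at $b_1$ and the transported Ramis tori. So taking the fibre at $b_1$ identifies flat filtrations over $\widetilde\Si$ with invariant filtrations, preserving degrees. An invariant Levi subgroup contains the transported tori, since it is the identity component of its normaliser. So Levi reductions correspond to the reductions of Definition \ref{def:simple}. Thus $\IL$ is simple or semisimple exactly when the weighted action of $\bx$ is. Now apply Corollaries \ref{cor:poly} and \ref{cor:kernel}.
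\end{proof}

\subsection{The affine line}

For the rest of the article $\Si^\circ=\IC$. Thus $\cG$ is constant, $m=1$ and $\bH=H_1\subset G$.

\begin{lem}\label{lem:torus}
Let $Y$ be a union of components of $\Rss$. A polystable point $\bx\in Y$ is stable for the action on $Y$ if and only if a maximal torus $S$ of $G_\bx$ acts trivially on $Y$.
\end{lem}

\begin{proof}
The kernel is normal in $G_\bx$, and the reductive group $G_\bx^0$ is generated by the conjugates of $S$.
\end{proof}

\begin{lem}\label{lem:mult}
Let $\bx\in\Rss$, let $S\subset G_\bx$ be a torus and let $\psi\ne1$ be a character of $S$. The multiplicity of $\psi$ in $T_\bx$ is $\sum(\slope\alpha(Q)-1)$, summed over the roots with $\alpha|_S=\psi$ and $\alpha(Q)\ne0$. In particular $\dim T_\bx/T_\bx^S=\delta(S)$.
\end{lem}

\begin{proof}
In \eqref{eq:tangent} the term $\gh-\g$ contributes $-1$ for each such root. Let $r$ be a common denominator of the exponents $k$ in $Q$. A root $\alpha$ occurs in $\gs_d$ for exactly $r\slope\alpha(Q)$ values $d\in[0,2\pi r)$. Since $S$ commutes with $h$, \eqref{eq:span} shows that the $r$ periods contribute equally to the multiplicity of $\psi$.
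\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}(a),(b)]
(a) Let $S_0$ be a maximal torus of the kernel $K$ of the action on $\Rss$, and put $L_0=C_G(S_0)$. For any semistable $\by$ we have $S_0\subset G_\by$. So $L_0$ contains $\La(\by)$, and the filtration is split in $L_0$. Thus $L_0$ is a reduction of $\by$ and its centre fixes $\by$. Hence the centre of $L_0$ lies in $K$.

If $\bx$ is stable then $S_0$ is a maximal torus of $G_\bx$, and $L_0$ is simple by Theorem \ref{thm:general}. Conversely suppose $L_0$ is simple, and choose $S\supset S_0$. Then $S\subset L_0$, and $S$ is central in $L_0$ by \eqref{eq:stab}. So $S\subset K$ and Lemma \ref{lem:torus} applies.

(b) The component $Y$ of $\bx$ is smooth and connected. The fixed locus $Y^S$ is smooth with tangent space $T_\bx^S$. So $Y^S=Y$ if and only if $\delta(S)=0$, by Lemma \ref{lem:mult}. Now use Lemma \ref{lem:torus}.
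\end{proof}

\subsection{General linear groups}

Let $G=\GL_n(\IC)$, so that semistability forces $\zeta=0$. A point of $\cR_\theta$ is then a Stokes local system $V$ of vector spaces. Its fibre is graded by the exponents $q$, and has a degree zero filtration by graded subspaces preserved by $h$.

The degree of an integral filtration $E$ is a positive multiple of $\sum_{a\in\mathbb Z}\deg V^{\ge a}$, where the $V^{\ge a}$ are the steps of $E$. So $V$ is semistable if and only if no subobject has positive degree. By Lemma \ref{lem:strict} the semistable objects, of all ranks, classes and weights, form an abelian category. Its morphisms are the graded filtered maps commuting with $h$ and the Stokes factors.

If $q$ has multiplicities $u_q,w_q$ in $U,W$, put
\[\gamma(U,W)=\sum_qu_qw_q,\qquad\chi(U,W)=\sum_{q,q'}u_qw_{q'}\bigl(1-\slope(q-q')\bigr).\]
The second form is the usual Euler characteristic. As in Katz's rigidity criterion \cite{Ka}, it will be used to produce morphisms.

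\begin{lem}\label{lem:chi}
For semistable $U,W$ the number $\chi(U,W)$ is an integer, and
\[\chi(U,W)\le\dim\Hom(U,W)\le\gamma(U,W).\]
Moreover $\chi(u,u)>0$ for every nonzero finitely supported real vector $u=(u_q)$ with $\sum u_q=0$.
\end{lem}

\begin{proof}
The graded linear maps $U\to W$ form a space of dimension $\gamma$, which gives the upper bound. Apply Lemma \ref{lem:mult} to $U\oplus W$ and the torus scaling $W$. The weight one part of the tangent space has dimension $\gamma-\chi$. The infinitesimal action sends the graded maps into this part, with kernel $\Hom(U,W)$. This gives the lower bound.

For $s>0$ the relation $\slope(q-q')\le s$ is an equivalence relation. Writing $B$ for its classes and using $\sum u_q=0$, we get
\[\chi(u,u)=-\sum_{q,q'}u_qu_{q'}\slope(q-q')=\int_0^\infty\sum_B\Bigl(\sum_{q\in B}u_q\Bigr)^2ds.\]
For small $s$ the integrand is $\sum u_q^2>0$.
\end{proof}

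\begin{proof}[Proof of Theorem \ref{thm:line}(c) for $\GL_n(\IC)$]
A stable point is stable in its component, so it has $\delta(S)=0$. Conversely let $V$ be polystable with $\delta(S)=0$. By Theorem \ref{thm:general} the weight spaces $V_a$ of $S$ are simple objects, and $S$ is the torus scaling each of them. We have
\[\delta(S)=\sum_{a\ne b}(\gamma-\chi)(V_a,V_b).\]
So by Lemma \ref{lem:chi}, $\chi=\dim\Hom=\gamma$ on each pair with $a\ne b$. Hence non-isomorphic summands have no exponent in common and are $\chi$-orthogonal. A repeated summand $U$ has $\gamma(U,U)=1$, so it has rank one and $\chi(U,U)=1$.

Let $U,W$ be non-isomorphic summands of ranks $r,s$. The last part of Lemma \ref{lem:chi}, applied to $(su_q-rw_q)$, gives $s^2\chi(U,U)+r^2\chi(W,W)>0$. So $\chi(V_a,V_a)\ge1$ for all $a$ with at most one exception.

Let $U=V_a$ be non-exceptional, of multiplicity $e$ in $V$. Let $V'$ be any point of $\Rss$. It has the same graded fibre as $V$, so
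\[\chi(U,V')=\chi(V',U)=e\,\chi(U,U)\ge e.\]
As $U$ is simple, Lemma \ref{lem:chi} gives a monomorphism $U^e\to V'$ and an epimorphism $V'\to U^e$. The exponents of $U$ have the same multiplicities in $V'$ as in $U^e$. So both maps are bijective on those graded pieces, and their composite is an isomorphism. Thus $V'=U^e\oplus V''$, where $V''$ is the sum of the other graded pieces.

It follows that the cocharacter scaling $V_a$ fixes $V'$. This is clear if $e=1$. If $e>1$ then $U$ has rank one, so every linear automorphism of $U^e$ is a morphism. These cocharacters and the scalars generate $S$. So $S$ acts trivially on $\Rss$, and $V$ is stable by Lemma \ref{lem:torus}.
\end{proof}

\subsection{Examples}

\begin{eg}\label{eg:weights}
Take $G=\SL_2(\IC)$ on a punctured sphere, with trivial irregular classes and all $\theta_i$ equal and nonzero. Each filtration is a line $\ell_i\subset\IC^2$. The filtration defined by an invariant line $\ell$ has degree a positive multiple of $\#\{i:\ell_i=\ell\}-\#\{i:\ell_i\ne\ell\}$.

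For $m=3$ choose noncommuting upper triangular monodromies, each with distinct eigenvalues. Let $\ell_i$ be the eigenline other than $\IC e_1$. The only invariant line is $\IC e_1$, and it has negative degree. So this point is stable, although its differential Galois group is not linearly reductive.

For $m=4$ take trivial monodromy, with $\ell_1=\ell_2$ and $\ell_2,\ell_3,\ell_4$ distinct. This point is semistable and only $\ell_1$ has degree zero. By \eqref{eq:key}, $\Gal(\bx)$ fixes exactly one line, so it is not linearly reductive. Thus the point is not polystable, although its differential Galois group is trivial.
\end{eg}

In the last two examples $\theta=0$ and $x=1/z$ is the coordinate on $\Si^\circ=\IC$.

\begin{eg}\label{eg:airy}
The equations $y''=xy$ and $y''=(x+1)y$ have exponents $\pm\frac23x^{3/2}$ and $\pm(\frac23x^{3/2}+x^{1/2})$. Each is irreducible, since the formal monodromy swaps its two exponents. Among the four differences between an exponent of the first and one of the second, two have slope $3/2$ and two have slope $1/2$. So $\delta(S)=0$ for the direct sum, which is therefore a reducible stable point for $\GL_4(\IC)$.
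\end{eg}

\begin{eg}\label{eg:so10}
This example completes the proof of Theorem \ref{thm:line}(c). Let $V$ be the rank five Stokes local system of the operator
\[D=\partial(\partial^2-x)^2-1,\qquad\partial=d/dx.\]
Conjugating by $\exp(\frac23x^{3/2})$ replaces $\partial$ by $\partial+x^{1/2}$, and $\partial^2-x$ by $\partial^2+2x^{1/2}\partial+\frac12x^{-1/2}$. Give $x$ weight $1$ and $\partial$ weight $-3/4$. The top weight part of the conjugated operator is $4x^{3/2}\partial^2-1$. By the Newton polygon method, $D$ has exponents beginning $\frac23x^{3/2}\pm2x^{1/4}$. Their ramification is a multiple of $4$ and at most $5$, so they have no further terms. Thus $V$ has the four exponents
\[q_j=(-1)^j\tfrac23x^{3/2}+2(\sqrt{-1})^jx^{1/4},\qquad j\in\mathbb Z/4.\]
The fifth exponent is $0$, because $D$ has no $\partial^4$ term and so the exponents sum to zero.

The local system $V$ is irreducible. Otherwise some subobject or quotient $W$ would have exactly the exponents $q_j$. It would be irreducible, as the formal monodromy permutes them transitively. But $\chi(W,W)=4+4\cdot\frac34-8\cdot\frac12=3$, contradicting Lemma \ref{lem:chi}.

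Now embed $\GL_5(\IC)$ as a Levi subgroup of $G=\SO_{10}(\IC)$. Then $V$ gives a polystable point $\bx$, with $Q=(q_0,q_1,q_2,q_3,0)$. No root vanishes on $Q$, so $\bH=T$. By Schur's lemma the stabiliser of $\bx$ is the centre $S=\{(t,t,t,t,t)\}$ of $\GL_5(\IC)$.

Up to sign, the roots that are nontrivial on $S$ take on $Q$ the six values $q_j$, $q_j+q_{j+2}$ of slope $3/2$, and the four values $q_j+q_{j+1}$ of slope $1/4$. Hence
\[\delta(S)=2\bigl(6\cdot\tfrac12-4\cdot\tfrac34\bigr)=0,\]
and $\bx$ is stable in its component.

Let $\tau\in\mathrm O_{10}(\IC)$ exchange the two isotropic basis vectors with exponent $0$. Conjugation by $\tau$ is an automorphism of $G$ fixing $Q$. It therefore acts on $\cR$ and on $\bH$, and preserves the kernel $K$ of the action on $\cR$. If $\bx$ were stable we would have $K^0=S$. But $\tau S\tau^{-1}=\{(t,t,t,t,t^{-1})\}\ne S$. So $\bx$ is not stable, and $\cR$ has components with different kernels.
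\end{eg}

\end{document}
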